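\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\risk}{\mathcal{R}}
\newcommand{\Bayes}{\mathrm{Bayes}}
\newcommand{\Exc}{\mathsf{Exc}}
\newcommand{\hf}{h^{\mathrm{f}}}
\newcommand{\hw}{h^{\mathrm{w}}}
\newcommand{\eb}{\partial_{\mathrm{e}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
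\title{Exceptional side information and the\\ information-computation gap on amenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Labels on the vertices of a graph are to be estimated from noisy observations on its edges, after a random fraction $\eps$ of the labels has been revealed. El Alaoui and Montanari proved that on asymptotically amenable graphs a local algorithm attains the Bayes risk for almost every $\eps$.

Can the exceptional values of $\eps$ be removed, or do they hide a computational obstruction?

We prove that they form a countable set. There are none when the limiting graph is at most two-dimensional, and none for boxes of $\Z^d$ in any dimension. In every dimension $d\ge3$, however, exceptional values exist. We construct a model on the discrete tori in which local algorithms fail even when their radius is proportional to the side length. Assuming that learning parity with noise is hard, we also construct bounded-degree graphs converging to $\Z^d$ on which every polynomial-time algorithm misses the Bayes risk by a constant. Under this assumption, convergence to $\Z^d$ guarantees efficient optimal estimation for every $\eps>0$ if and only if $d\le2$.
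\end{abstract}

\section{Introduction}

For many estimation problems on random or complete graphs, the best known efficient algorithms are far less accurate than the Bayes estimator. El Alaoui and Montanari \cite{EM21} found that this gap disappears on graphs that resemble a lattice, provided a small fraction $\eps$ of the unknowns is revealed. Their theorem excludes a null set of values of $\eps$. That set is the subject of this paper.

We work in their model. Let $G=(V,E)$ be a graph with $n$ vertices and oriented edges. The labels $(\theta_u)_{u\in V}$ are independent and uniform on a finite set $\cX$. Given the labels, the edges carry independent observations $Y_{uv}\sim Q(\,\cdot\,|\theta_u,\theta_v)$, with one kernel $Q$ and one finite output alphabet for all edges. Each vertex belongs to a set $\omega$ independently with probability $\eps$, and the labels in $\omega$ are revealed. The data are $\cD=(Y,\omega,\theta_\omega)$. For $f:\cX\to\mathbb{R}$, the risk of an estimator $\widehat X$ is
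\[
\risk_G(\widehat X;f)=\frac1{n^2}\sum_{u,v\in V}\E\big[(f(\theta_u)f(\theta_v)-\widehat X_{uv})^2\big],
\]
and its minimum over all estimators is $\risk_G^{\Bayes}(f)$.

The \emph{local estimator} of radius $l$ is $\widehat X^{(l)}_{uv}=\widehat m_u\widehat m_v$, where $\widehat m_u$ is the posterior mean of $f(\theta_u)$ given the data in the ball $B(u,l)$. We set $\widehat m_u=0$ if this ball has more than $M_l$ vertices, for a constant $M_l$ chosen in Section~\ref{sec:amenable}. The running time is then $O(n^2)$. Suppose that $G_n$ converges locally-weakly to an infinite, anchored-amenable and tame graph, and that $f$ has mean zero. Theorem A of \cite{EM21} gives, for Lebesgue-almost every $\eps>0$,
\begin{equation}\label{eq:opt}
\lim_{l\to\infty}\limsup_{n\to\infty}\big\{\risk_{G_n}(\widehat X^{(l)};f)-\risk_{G_n}^{\Bayes}(f)\big\}=0 .
\end{equation}
This gives no guarantee at any particular value of $\eps$, which leads us to ask:
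\begin{center}
\emph{Can the Bayes risk on amenable graphs be attained efficiently for every $\eps>0$?}
\end{center}
The answer depends on the dimension. The terms in the next two theorems are defined in Section~\ref{sec:background}. The case $\eps=1$ is trivial and is left aside.

\begin{mainthm}\label{thm:A}
Let $G_n$ converge locally-weakly to an infinite, anchored-amenable and tame rooted graph $(G,o)$, and let $f:\cX\to\mathbb{R}$ be arbitrary.
\begin{enumerate}
\item[(i)] There is a countable set $\Exc$, depending only on $Q$ and the law of $(G,o)$, such that \eqref{eq:opt} holds for all $\eps\in(0,1)\setminus\Exc$.
\item[(ii)] If $(G,o)$ is at most two-dimensional, then \eqref{eq:opt} holds for every $\eps\in(0,1)$.
\item[(iii)] The same is true if each $G_n$, with a uniform root, can be coupled with $(G,o)$ as a rooted subgraph. This covers boxes of $\Z^d$, for every $d$, with edges oriented along the coordinate axes.
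\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thm:B}
Assume that learning parity with noise is hard (Assumption~\ref{ass:lpn}), and let $d\ge3$. There exist a kernel $Q$, a mean-zero function $f:\cX\to\{\pm1\}$, a number $\eps\in(0,1)$, and random connected graphs $G_L$ of bounded degree with the following properties. Every realization of $(G_L)$ converges locally-weakly to $\Z^d$. Every estimator computed from the graph and the data by polynomial-size circuits satisfies
\[
\liminf_{L\to\infty}\E\big\{\risk_{G_L}(\widehat X;f)-\risk_{G_L}^{\Bayes}(f)\big\}\ge\frac15 .
\]
\end{mainthm}

The randomness of the graphs can be removed if one considers only uniform algorithms. Assign infinitely many $L$ to each of the countably many polynomial-time algorithms, and choose the worst realization for it at those $L$. This gives one deterministic sequence on which they all fail.

Our contributions can be summarized as follows.
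\begin{description}
\item[All values of $\eps$.] Theorem~\ref{thm:A} strengthens the theorem of \cite{EM21} under the same hypotheses. It removes the exceptional set for two-dimensional limits and for boxes.
\item[Failure of local algorithms on tori.] For $d\ge3$ we construct a linear model whose posterior has two phases at one value of $\eps$. On the torus, local estimators are almost useless there, while the Bayes estimator is not (Theorem~\ref{thm:C}). This result is unconditional.
\item[An information-computation gap on amenable graphs.] Theorem~\ref{thm:B} shows that ``almost every'' cannot be replaced by ``every'' in \cite{EM21}, whatever efficient algorithm is used. We place the better of the two phases behind an encrypted boundary condition. The encryption is carried out within the model itself, with independent uniform labels, a single kernel, and a constant fraction of all labels revealed.
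\end{description}

We keep the tameness hypothesis, and we do not treat $\eps=0$. The graphs of Theorem~\ref{thm:B} differ from a piece of $\Z^d$ in a vanishing fraction of their vertices. We do not know whether polynomial-time algorithms can fail on the tori themselves.

\section{Related literature}

The closest work is \cite{EM21}. We reuse its entropy identity and its mass-transport argument, which develop the pinning lemma of \cite{Mon08}. A different way of weakening its hypotheses was pursued in \cite{ElA21}, for $\Z_2$-synchronization with side information that preserves the sign symmetry. Synchronization on grids without side information was studied in \cite{AMMSS}.

The critical dimension two comes from the theory of random fields. Our proof of Theorem~\ref{thm:A}(ii) adapts the rounding argument of Aizenman and Wehr \cite{AW90}. For $d\ge3$ we follow Ding and Zhuang \cite{DZ24}, who flip the disorder inside a Peierls contour and control the cost by the coarse-graining of \cite{FFS84}. Here the flip is replaced by the duality of codes on graphs \cite{For01}. That random pinning can cause a discontinuous transition above two dimensions, and only there, was predicted for glasses by Cammarota and Biroli \cite{CB12}. Our linear model is inspired by constraint counting in rigidity theory and by the minimum-cut picture of random tensor networks \cite{HNQ16}.

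In cryptographic terms, revealing each label with probability $\eps$ is a random probing attack. We defend against it by additive secret sharing \cite{ISW03} along expanders. Constant leakage rates for affine circuits were obtained with expanders in \cite{ADF16}. The additional difficulty in our setting is that all edges must use the same kernel.

\section{Background}\label{sec:background}

\subsection{Local-weak convergence and amenability}

Graphs are connected and locally finite, and isomorphisms preserve orientations. Finite graphs $G_n$ converge locally-weakly to $(G,o)\sim\rho$ if, for every $l$, the ball of radius $l$ around a uniform vertex converges in law to the ball around $o$. Such a limit obeys the mass-transport principle \cite{AL07}: $\E\sum_v\phi(G,o,v)=\E\sum_v\phi(G,v,o)$ for all measurable $\phi\ge0$. We write $\partial S$ for the set of vertices of $S$ with a neighbor outside $S$, and $\eb S$ for the set of edges with exactly one endpoint in $S$.

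\begin{definition}
Following \cite{EM21}, $(G,o)$ is \emph{anchored-amenable and tame} if there are measurable finite sets $S_k=S_k(G,o)\ni o$ such that $|\partial S_k|/|S_k|\to0$ almost surely and the variables $1/\alpha_k$ are tight, where
\[
\alpha_k=\sum_{v}\frac{\one\{o\in S_k(G,v)\}}{|S_k(G,v)|}.
\]
We call it \emph{at most two-dimensional} if the sets can be chosen so that $|\partial S_k|^2/|S_k|$ is also tight.
\end{definition}

For $\Z^d$, with any orientation, centered boxes give $\alpha_k=1$. They also show that $\Z$ and $\Z^2$ are at most two-dimensional. In general, mass transport gives for every measurable $\phi\ge0$
\begin{equation}\label{eq:mtp}
\E\Big[\frac1{|S_k|}\sum_{v\in S_k}\phi(G,v)\Big]=\E[\alpha_k\,\phi(G,o)] .
\end{equation}

\subsection{Learning parity with noise}

We use the standard decisional assumption at constant noise rate, which goes back to \cite{BFKL93}. It is needed only for Theorem~\ref{thm:B}.

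\begin{assumption}\label{ass:lpn}
There is $\eta\in(0,1/2)$ such that the following holds for every polynomially bounded $m=m(N)$. Let $\sA\in\F_2^{m\times N}$, $s\in\F_2^N$ and $b\in\F_2^m$ be uniform, and let $e$ have independent Bernoulli$(\eta)$ entries, all independently. Then polynomial-size circuits distinguish $(\sA,\sA s+e)$ from $(\sA,b)$ only with advantage $N^{-\omega(1)}$.
\end{assumption}

\section{Results for asymptotically amenable graphs}\label{sec:amenable}

Fix a set $\omega$, a finite set $S$ and a vertex $v\in S$. Let $Y_S$ denote the observations on the edges inside $S$. Define the free and wired entropies
\[
\hf_S(v,\omega)=H\big(\theta_v\,|\,Y_S,\theta_{(\omega\cap S)\setminus\{v\}}\big),\qquad
\hw_S(v,\omega)=H\big(\theta_v\,|\,Y_S,\theta_{(\omega\cap S)\setminus\{v\}},\theta_{\partial S}\big),
\]
and put $J_S=\hf_S-\hw_S$. For $S\subseteq S'$ we have
\begin{equation}\label{eq:mono}
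\hw_S\le\hw_{S'}\le\hf_{S'}\le\hf_S .
\end{equation}
The last two inequalities hold because conditioning reduces entropy. For the first, note that $\partial S'\cap S\subseteq\partial S$. Given $\theta_{\partial S}$, the labels and observations in $S$ are independent of all the others, so conditioning on those others does not change $\hw_S$.

On the limiting graph, with $\omega$ of density $\eps$, let $\hf(\eps)$ and $\hw(\eps)$ be the limits as $l\to\infty$ of $\E\,\hf_{B(o,l)}(o,\omega)$ and $\E\,\hw_{B(o,l)}(o,\omega)$. Define
\[
\Exc=\{\eps\in(0,1):\hf(\eps)>\hw(\eps)\}.
\]

\begin{proposition}\label{prop:exc}
Under the hypotheses of Theorem~\ref{thm:A}, the set $\Exc$ is countable. It is empty if $(G,o)$ is at most two-dimensional.
\end{proposition}

The proof is in Section~\ref{sec:exc}. To pass from vertices to pairs, we need a pinning lemma that does not average over $\eps$.

\begin{lemma}\label{lem:pin}
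On any graph with $n$ vertices, and for every $\eps\in(0,1)$,
\[
\frac1{n^2}\sum_{u,v}I(\theta_u;\theta_v|\cD)\le\frac{\log|\cX|}{\sqrt{\eps n}} .
\]
\end{lemma}
\begin{proof}
For fixed $\omega$ let $\Phi(\omega)=n^{-1}\sum_uH(\theta_u|Y,\theta_\omega)$, which lies in $[0,\log|\cX|]$. The information $I(\theta_u;\theta_v|Y,\theta_\omega)$ vanishes when $v\in\omega$. Hence
\[
\frac1n\sum_uI(\theta_u;\theta_v|\cD)=(1-\eps)\,\E\big[\Phi(\omega\setminus\{v\})-\Phi(\omega\cup\{v\})\big]
=\frac1\eps\,\E\big[\Phi(\omega)(\eps-\one_{v\in\omega})\big].
\]
Sum over $v$ and use $\E\big|\eps n-|\omega|\big|\le\sqrt{\eps n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume $|f|\le1$. Choose $M_l$ with $\rho(|B(o,l)|>M_l)\le1/l$, and let $m_u=\E[f(\theta_u)|\cD]$. The excess risk is the mean square distance to the Bayes estimator, so it is at most
\[
\frac2{n^2}\sum_{u,v}\E\big[\mathrm{Cov}(f(\theta_u),f(\theta_v)|\cD)^2\big]+\frac8n\sum_u\E\big[(\widehat m_u-m_u)^2\big].
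\]
The first term tends to zero by Pinsker's inequality and Lemma~\ref{lem:pin}. Pinsker's inequality also gives
\[
\E\big[(\widehat m_u-m_u)^2\big]\le\one\{|B(u,l)|>M_l\}+2\,\E\big[\hf_{B(u,l)}(u,\omega)-\hf_{V(G_n)}(u,\omega)\big].
\]
By \eqref{eq:mono}, the last expectation is at most $\E J_{B(u,l)}(u,\omega)$, a bounded function of the ball of radius $l+1$. Average over $u$, let $n\to\infty$, and then let $l\to\infty$. The limit is $\hf(\eps)-\hw(\eps)$, so Proposition~\ref{prop:exc} gives (i) and (ii).

In case (iii), $G_n$ carries less data than $G$. The average of $\E\,\hf_{V(G_n)}(u,\omega)$ is therefore at least $\hf(\eps)$. The average of $\E\,\hf_{B(u,l)}(u,\omega)$ tends to $\hf(\eps)$ in the same double limit, which proves (iii).
\end{proof}

\section{Results for grids in three or more dimensions}\label{sec:grids}

\subsection{A linear model with two phases}

Fix $d\ge3$ and a rational $\eps\in(0,1/(8d))$. Let $\F$ be the field with $q$ elements, where $q$ is a large power of two. A typical vertex will hold $d$ unknowns in $\F$, and each edge will reveal one random linear equation. On a $2d$-regular graph, equations and unknowns then balance. Revealed vertices disturb this balance, and we restore it exactly by giving a few vertices more unknowns.

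Define a symmetric law on $\{0,\dots,2d\}$ by $\pi(d)=1-4d\eps$ and $\pi(j)=2\eps$ for $j\ne d$. Let $\mathsf P_{kj}$ be the probability that a uniform $2d\times k$ matrix over $\F$ has rank $j$, for $0\le k,j\le2d$. The stochastic matrix $\mathsf P$ has rational entries and tends to the identity as $q\to\infty$. For large $q$, the vector $w=\pi\mathsf P^{-1}$ is therefore a rational probability vector with $w(0)\ge\eps$ and $w(d)\ge1-5d\eps$. Write $w=\eps\delta_0+(1-\eps)w'$.

A label is a pair $\theta=(t,x)$ with $x\in\F^{2d}$. The type $t$ ranges over a finite set, equipped with a function $k(t)$ that has law $w'$ when $t$ is uniform. The edge $(u,v)$ draws $a\in\F^{k(t_u)}$ and $b\in\F^{k(t_v)}$ uniformly, pads them with zeros, and reveals
\begin{equation}\label{eq:kernel}
Y_{uv}=(t_u,t_v,a,b,\ a\cdot x_u+b\cdot x_v).
\end{equation}
Let $f(\theta)=(-1)^{\mathrm{tr}\,x(1)}$, where $x(1)$ is the first coordinate and $\mathrm{tr}:\F\to\F_2$ is the trace.

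We run this model on the torus $(\Z/L\Z)^d$ with $L\ge3$, or on a \emph{domain}. A domain is a finite connected set $\Lambda\subset\Z^d$ with at least two vertices and connected complement. Each edge of $\eb\Lambda$ is either \emph{free} or \emph{wired}. A free edge reveals nothing. A wired edge at $v\in\Lambda$ reveals a fresh vector $a$ as above and the value $a\cdot x_v$.

The posterior of $x$ is uniform on a coset of a linear space. A linear form in $x$ is thus either \emph{determined} by the data or uniform on $\F$.

\begin{proposition}\label{prop:phases}
For every $\delta>0$ there is $p_0>0$ such that the following holds for every rational $\eps\in(0,p_0]$ and all sufficiently large $q$. Let $o$ be any vertex. In (a) and (b), the boundary condition is independent of the other randomness.
\begin{enumerate}
\item[(a)] If the boundary edges of a domain are independently free with probability at most $p_0$, then $x_o(1)$ is determined with probability at least $1-\delta$.
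\item[(b)] If they are independently wired with probability at most $p_0$, then $x_o(1)$ is determined with probability at most $\delta$.
\item[(c)] On the torus, $x_o(1)$ is determined with probability at least $1/2-\delta$.
\end{enumerate}
\end{proposition}

The proof is in Section~\ref{sec:phases}. We record a consequence for pairs. For $u\ne v$, the minimal mean square error for $f(\theta_u)f(\theta_v)$ is the probability that $x_u(1)+x_v(1)$ is not determined. By the symmetry of the coefficients, this probability is the same for all forms $x_u(1)+\lambda x_v(1)$ with $\lambda\ne0$. If $x_u(1)$ is not determined, at most one of these forms is determined. In case (b), and for $q>1+1/\delta$, every estimator therefore satisfies
\begin{equation}\label{eq:pair}
\E\big[(f(\theta_u)f(\theta_v)-\widehat X_{uv})^2\big]\ge1-\delta-\frac1{q-1}\ge1-2\delta .
\end{equation}

\subsection{Local algorithms on the torus}

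\begin{mainthm}\label{thm:C}
Let $d\ge3$ and $\delta>0$. For all sufficiently small rational $\eps>0$ and all sufficiently large $q$, the model \eqref{eq:kernel} on $G=(\Z/L\Z)^d$ satisfies $\risk_G^{\Bayes}(f)\le3/4+\delta$. If $4l+2<L$ and each $\widehat X_{uv}$ depends only on the data in $B(u,l)\cup B(v,l)$, then $\risk_G(\widehat X;f)\ge1-2\delta-L^{-d}$.
\end{mainthm}
\begin{proof}
Let $\varphi$ be the fraction of vertices at which $x(1)$ is determined. Output $f(\theta_u)f(\theta_v)$ when both factors are known, and zero otherwise. By Proposition~\ref{prop:phases}(c), the risk is at most $1-\E\varphi^2\le1-(1/2-\delta)^2\le 3/4+\delta$.

In each coordinate direction, some slice of the torus misses both balls. The balls thus lie in a box with free boundary, and \eqref{eq:pair} applies to every pair $u\ne v$.
\end{proof}

In particular, $\Exc$ can be nonempty for $\Z^d$. This is not yet a computational gap, because Gaussian elimination computes the Bayes estimator of this model.

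\subsection{Polynomial-time algorithms}

A \emph{layered model} has finitely many integer levels, a finite label set $\cX_\ell$ for each level, and an observation kernel $Q_\ell$ on $\cX_\ell\times\cX_{\ell+1}$. It runs on graphs whose vertices have levels, with every edge pointing from some level $\ell$ to level $\ell+1$.

Such a model can be realized with a single kernel. Take $\cX=\prod_\ell\cX_\ell$, and let an edge $(u,v)$ emit an independent sample of $Q_\ell(\cdot|\theta_u^\ell,\theta_v^{\ell+1})$ for every $\ell$. Group the components $\theta_u^\ell$ and their observations by the value of $\ell-\mathrm{level}(u)$. Given $\omega$, these groups are independent. The group with value zero is the layered model. The other groups can be sampled efficiently from the graph and $\omega$, and say nothing about it.

The next lemma, proved in Appendix~\ref{app:gadget}, supplies a symbol that is determined by the data but hidden from efficient algorithms.

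\begin{lemma}\label{lem:gadget}
Assume Assumption~\ref{ass:lpn} and fix $p_0>0$. For all sufficiently small $\eps$ and sufficiently large $q$, there is a layered model with levels $-8,\dots,10$ and the following property. For each large $N$ there is a random connected layered graph, the \emph{gadget}, of bounded degree and size at most $N^{C}$. It has a vertex $z$ at level $-8$ whose label contains a uniform coordinate $x_z\in\F$. Moreover:
\begin{enumerate}
\item[(a)] The gadget and its data determine $x_z$, up to an error probability $e^{-N}$.
\item[(b)] There is an event \emph{Secure} of probability at least $1-p_0$, and an \emph{ideal} joint law for the gadget, its data, $x_z$ and this event. The real and ideal laws are efficiently samplable and are indistinguishable by polynomial-size circuits. Under the ideal law, Secure has the same probability and is independent of $x_z$. Conditionally on Secure, $x_z$ is independent of the gadget and its data.
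\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Take $\delta=1/100$ and $p_0$ from Proposition~\ref{prop:phases}. Choose $\eps$ and $q$ so that both that proposition and Lemma~\ref{lem:gadget} apply. For even $L$, let $\Lambda=\{v\in\Z^d:\|v\|_1\le L\}$. Put its odd vertices at level $-10$ and its even vertices at level $-9$, with the kernel \eqref{eq:kernel} between them.

Every edge of $\eb\Lambda$ starts at an even vertex $v$. Replace it by an edge from $v$ to the vertex $z$ of its own independent gadget, with $N=\lfloor L^{1/(2C)}\rfloor$. The kernel from level $-9$ to level $-8$ draws $a$ as before and reveals
\[
(t_v,a,\ a\cdot x_v+x_z).
\]
Call the resulting graph $G_L$, and pass to a single kernel as above. Let $f$ act on the component of level $-9$. The gadgets have $O(L^{d-1/2})$ vertices in total, so every realization converges to $\Z^d$, oriented from odd to even vertices.

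Consider two distinct even vertices of $\Lambda$. With unlimited computation one recovers all the symbols $x_z$ with probability $1-o(1)$. This wires the whole boundary. By Proposition~\ref{prop:phases}(a), the Bayes error for the pair is at most $2\delta+o(1)$.

Now replace every gadget by its ideal version. For a secure gadget, $a\cdot x_v+x_z$ is independent noise, so the edge is free. For any other gadget, the edge gives no more information than a wired one. By \eqref{eq:pair}, every estimator has error at least $1-2\delta$ on the pair.

An efficient estimator may be truncated to $[-1,1]$. Its average loss over even pairs is then a bounded, efficiently computable function of the labels in $\Lambda$, the graph and the data. There are polynomially many gadgets in $N$. Replacing them one at a time, Lemma~\ref{lem:gadget}(b) shows that the expected loss changes by $o(1)$. So in the real model it is at least $1-2\delta-o(1)$.

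Even pairs make up a fraction $1/4-o(1)$ of all pairs, and the excess error of every pair is nonnegative. The excess risk is therefore at least $(1-4\delta)/4-o(1)$, which exceeds $1/5$ for large $L$.
\end{proof}

\section{Proof of Proposition~\ref{prop:exc}}\label{sec:exc}

Write $\E_\eps$ and $\P_\eps$ for averages over $\omega$ on a fixed graph. Put $g_l(v,\omega)=J_{B(v,l)}(v,\omega)$ and $g=\lim_lg_l$. By \eqref{eq:mono}, the limit is decreasing and $g(v,\omega)\le J_S(v,\omega)$ for every finite $S\ni v$. Also $\hf(\eps)-\hw(\eps)=\E\,\E_\eps g(o,\omega)$.

Adding $v$ to $\omega$ lowers $H(\theta_{\partial S}|Y_S,\theta_{\omega\cap S})$ by exactly $J_S(v,\omega)$. Differentiating its expectation in $\eps$ and integrating back gives, as in \cite{EM21},
\begin{equation}\label{eq:area}
\int_0^1\sum_{v\in S}\E_\eps J_S(v,\omega)\,d\eps\le|\partial S|\log|\cX| .
\end{equation}

\subsection{Countability}

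Apply \eqref{eq:mtp} with $\phi(G,v)=\int_0^1\E_\eps g(v,\omega)\,d\eps$. By \eqref{eq:area},
\[
\E[\alpha_k\phi(G,o)]\le\log|\cX|\cdot\E\big[|\partial S_k|/|S_k|\big]\longrightarrow0 .
\]
Tightness of $1/\alpha_k$ forces $\phi(G,o)=0$ almost surely. Thus $\hf=\hw$ almost everywhere. Both functions are nonincreasing in $\eps$. For almost every $\eps'<\eps$ we therefore have
\[
\hf(\eps)-\hw(\eps)\le\hf(\eps')-\hw(\eps)=\hw(\eps')-\hw(\eps).
\]
Every point of $\Exc$ is thus a jump of the monotone function $\hw$, and there are countably many.

\subsection{Two-dimensional limits}

Suppose $\eps\in\Exc$. The idea is that raising $\eps$ by a multiple of $|S|^{-1/2}$ preserves typical events in $S$, yet uses up more entropy than \eqref{eq:area} allows.

Choose $\delta>0$ such that $\beta:=\frac14\rho(\E_\eps g(o,\omega)\ge\delta)>0$. Choose $c>0$ such that $\rho(\alpha_k\le2c/\beta)\le\beta$ for all large $k$. Choose $K$ such that $\rho(|\partial S_k|^2>K|S_k|)\le c/2$ for all large $k$. Set
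\[
\tau=\frac{5\sqrt K\log|\cX|}{\delta c},\qquad \zeta=\frac{\delta}{20}\exp\Big(-\frac{\tau^2}{\eps(1-\eps)}\Big).
\]
Call $v$ \emph{regular} if $\E_\eps g(v,\omega)\ge\delta$, $\E_\eps(g_l-g)(v,\omega)\le\zeta$ and $|B(v,2l)|\le M$. For suitable fixed $l$ and $M$, the root is regular with probability at least $2\beta$.

By \eqref{eq:mtp}, the expected fraction of regular vertices in $S_k$ is at least $2c$ for large $k$. This fraction is then at least $c$ with probability at least $c$. Moreover $|S_k|\to\infty$, since $\partial S_k$ is nonempty. Hence there are graphs with sets $S$ of arbitrarily large size $N$ such that $|\partial S|\le\sqrt{KN}$ and the set $U$ of regular vertices of $S$ has $|U|\ge cN$.

The variables $g_l(v,\omega)$ and $g_l(v',\omega)$ are independent when $v'\notin B(v,2l)$. So $\sum_{v\in U}g_l$ has mean at least $\delta|U|$ and variance at most $M|U|\log^2|\cX|$. Apply Chebyshev's inequality to this sum, and Markov's inequality to $\sum_{v\in U}(g_l-g)$, each with deviation $\delta|U|/4$. Since $J_S\ge g\ge0$, the event
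\[
\mathcal B=\Big\{\sum_{v\in S}J_S(v,\omega)<\delta cN/2\Big\}
\]
satisfies $\P_\eps(\mathcal B)\le5\zeta/\delta$ for large $N$.

This event depends only on $\omega\cap S$. For $\eps\le\eps'\le\eps+\tau/\sqrt N$, the Cauchy--Schwarz inequality for the likelihood ratio gives
\[
\P_{\eps'}(\mathcal B)^2\le\P_\eps(\mathcal B)\Big(1+\frac{(\eps'-\eps)^2}{\eps(1-\eps)}\Big)^N\le\frac14 .
\]
On this interval, the integrand in \eqref{eq:area} is thus at least $\delta cN/4$. It follows that $\tau\delta c\sqrt N/4\le\sqrt{KN}\log|\cX|$, which contradicts the choice of $\tau$. \qed

\section{Proof of Proposition~\ref{prop:phases}}\label{sec:phases}

\subsection{Duality}

Put $k_v=0$ if $v\in\omega$, and $k_v=k(t_v)$ otherwise. These variables are independent with law $w$. Let $E(v)$ be the set of $2d$ edges at $v$. Let $M_v$ be the $2d\times k_v$ matrix whose row $e\in E(v)$ holds the coefficients of $x_v$ in the observation on $e$. For a free boundary edge we draw an auxiliary uniform row.

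Let $C_v\subseteq\F^{E(v)}$ be the column space of $M_v$, and let $c_v=\dim C_v$. The spaces $C_v$ are independent. Each has dimension with law $w\mathsf P=\pi$, and is uniform given its dimension. Since $\pi$ is symmetric,
\begin{equation}\label{eq:selfdual}
C_v^\perp\ \text{has the same law as}\ C_v .
\end{equation}

For a finite set $A$, let $E(A)$ be the set of edges meeting $A$. For $\Theta\subseteq\eb A$ define
\[
\cC(A,\Theta)=\big\{y\in\F^{E(A)}:\ y|_{E(v)}\in C_v\ \text{for }v\in A,\quad y_e=0\ \text{for }e\in\eb A\setminus\Theta\big\}.
\]
Define $\cC^*(A,\Theta)$ in the same way from the spaces $C_v^\perp$. Let $\Xi$ be the set of free boundary edges of $\Lambda$, and write $\cC=\cC(\Lambda,\Xi)$. Because $\F$ has characteristic two, $\cC$ is the image of the solutions of the homogeneous observation equations under $y|_{E(v)}=M_vx_v$.

Consider the map $\bigoplus_{v\in A}C_v\to\F^{E(A)\setminus\Theta}$ that adds the entries belonging to each edge. Its kernel is isomorphic to $\cC(A,\Theta)$, and the annihilator of its image is $\cC^*(A,\eb A\setminus\Theta)$. Since $|E(A)|=d|A|+|\eb A|/2$, we get
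\begin{equation}\label{eq:index}
\dim\cC(A,\Theta)-\dim\cC^*(A,\eb A\setminus\Theta)=\sum_{v\in A}(c_v-d)+|\Theta|-\frac{|\eb A|}2 .
\end{equation}
This holds for arbitrary subspaces $C_v$, and also on the torus, where there is no boundary.

Let $R_o$ be the set of restrictions $y|_{E(o)}$ of vectors that satisfy all constraints of $\cC$ except $y|_{E(o)}\in C_o$. It is independent of $M_o$. Its dimension $r_o$ is the increase of $\dim\cC$ when $C_o$ changes from $\{0\}$ to the whole space. Define $r_o^*$ likewise for $\cC^*(\Lambda,\eb\Lambda\setminus\Xi)$. Applying \eqref{eq:index} to these two choices of $C_o$ gives
\begin{equation}\label{eq:r}
r_o+r_o^*=2d .
\end{equation}

Suppose that $k_o=d$, which has probability at least $1-5d\eps$. The first $d$ coordinates of $x_o$ in a homogeneous solution range over $M_o^{-1}R_o$. Given $R_o$, this is the kernel of a uniform $(2d-r_o)\times d$ matrix.
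\begin{itemize}
\item If $r_o\le d$, the kernel is zero with probability at least $1-2/q$, and then $x_o(1)$ is determined.
\item If $r_o>d$, the row space is a proper subspace of $\F^d$. It contains the first coordinate vector with probability at most $1/q$, and otherwise $x_o(1)$ is not determined.
\end{itemize}
On the torus, \eqref{eq:selfdual} and \eqref{eq:r} give $\P(r_o\le d)\ge1/2$, which proves (c). The same two facts show that $2d-r_o$ in case (b) has the law of $r_o$ in case (a). Both (a) and (b) thus follow from the next lemma.

\begin{lemma}\label{lem:peierls}
In case (a), $\P(r_o\ge d)$ tends to zero as $p_0\to0$ and $q\to\infty$, uniformly in $\Lambda$ and $o$.
\end{lemma}

\subsection{The cost of dualizing a region}

Fix $\Xi$. Let $\cC^A$ be obtained from $\cC$ by replacing $C_v$ with $C_v^\perp$ for $v\in A\cap\Lambda$, and set
\[
\Delta_A=\dim\cC^A-\dim\cC+\sum_{v\in A\cap\Lambda}(c_v-d).
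\]
Equivalently, $\Delta_A$ is the change in $W=\dim\cC-\frac12\sum_{v\in\Lambda}(c_v-d)$ under this replacement.

Fix all the spaces except $C_v$. Then $W$ equals a constant plus
\[
X=\dim(R_v\cap C_v)-(r_v-d)_+-(c_v-d)/2 .
\]
A uniform $d$-dimensional subspace of $\F^{2d}$ meets a given subspace of dimension at most $d$ nontrivially with probability at most $2/q$, by counting lines. If $r_v>d$, apply this to a $d$-dimensional subspace of $R_v$. In both cases we obtain $|X|\le3d$ and $\P(X\ne0)\le p:=4d\eps+2/q$. Hence $\E e^{\lambda(X-\E X)}\le e^{\lambda^2\sigma^2/2}$ for all real $\lambda$, where $\sigma^2=C_d/\log(1/p)$.

Now condition on the spaces outside $A\triangle A'$, and reveal the others one at a time. By Jensen's inequality, the martingale increments of $W$ obey the same bound. By \eqref{eq:selfdual}, the two values of $W$ whose difference is $\Delta_A-\Delta_{A'}$ have the same conditional mean. Therefore
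\begin{equation}\label{eq:subg}
\P(|\Delta_A-\Delta_{A'}|>t)\le4\exp\Big(-\frac{t^2}{8\sigma^2|A\triangle A'|}\Big).
\end{equation}

Let $\mathfrak A$ be the family of finite connected sets $A\ni o$ in $\Z^d$ with connected complement. The following lemma is the estimate of \cite{FFS84} in the form used by \cite{DZ24}. We include its proof in Appendix~\ref{app:chain}.

\begin{lemma}\label{lem:chain}
Let $d\ge3$. At most $C_d^m$ sets $A\in\mathfrak A$ have $|\eb A|=m$. For any process satisfying $\Delta_\emptyset=0$ and \eqref{eq:subg}, the probability that $\Delta_A>|\eb A|/12$ for some $A\in\mathfrak A$ tends to zero uniformly as $\sigma\to0$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:peierls}}

Append an independent uniform column to $M_o$, and mark the resulting spaces with a prime. Let $y$ be uniform in $\cC'$. With probability at least $1/3$, independently of $R_o$, we have $\dim C_o'=d+1$. If also $r_o\ge d$, then $R_o\cap C_o'\ne\{0\}$. Hence
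\[
\P(r_o\ge d)\le6\,\P(y|_{E(o)}\ne0).
\]

Suppose $y|_{E(o)}\ne0$. Take the connected component of $o$ in $\{v\in\Lambda:y|_{E(v)}\ne0\}$ and fill in its holes. The result is a set $A\in\mathfrak A$. It lies in $\Lambda$, because the complement of $\Lambda$ is connected. The following event then occurs:
\[
\mathcal E_A=\big\{y_e=0\ \text{for all }e\in\eb A\setminus\Xi,\quad y|_{E(v)}\ne0\ \text{for all }v\in\partial A\big\}.
\]

Let $\varrho_A$ be the fraction of $\cC'(A,\eb A)$ that satisfies $\mathcal E_A$. We claim that
\begin{equation}\label{eq:rho}
\E[\varrho_A\,|\,\Xi]\le q^{-|\eb A\setminus\Xi|}.
\end{equation}
A uniform element of $\cC'(A,\eb A)$ is the image of a uniform solution $x$ of the equations on the edges inside $A$. The rows belonging to edges of $\eb A$ are independent of this $x$. The event $\mathcal E_A$ requires $x_v\ne0$ for all $v\in\partial A$. Each row belonging to $\eb A\setminus\Xi$ then annihilates its $x_v$ with probability $1/q$, independently. This proves \eqref{eq:rho}.

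On $\mathcal E_A$, the parts of $y$ inside and outside $A$ are constrained separately. With $Z=|\cC(\Lambda\setminus A,\Xi\setminus\eb A)|$, exactly $\varrho_A|\cC'(A,\eb A)|\,Z$ elements of $\cC'$ satisfy $\mathcal E_A$. By \eqref{eq:index},
\[
|\cC'(A,\eb A)|\le q\,|\cC(A,\eb A)|=q^{1+|\eb A|/2+\sum_{v\in A}(c_v-d)}\,|\cC^*(A,\emptyset)| .
\]
Gluing along zero boundary values gives $|\cC^*(A,\emptyset)|\,Z\le|\cC^A|$. Since $|\cC'|\ge|\cC|$, the probability of $\mathcal E_A$ given the matrices and $\Xi$ is at most
\begin{equation}\label{eq:contour}
\varrho_A\,q^{1+|\eb A|/2+\Delta_A}.
\end{equation}

Let $\mathcal G$ be the event that $\Delta_A\le|\eb A|/12$ and $|\eb A\cap\Xi|\le|\eb A|/12$ for all $A\in\mathfrak A$. The first condition holds with probability tending to one, by Lemma~\ref{lem:chain}. The second fails with probability at most $\sum_m(2C_d)^mp_0^{m/12}$, which tends to zero. For $m=|\eb A|\ge2d\ge6$, equations \eqref{eq:rho} and \eqref{eq:contour} give
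\[
\P(\mathcal E_A\cap\mathcal G)\le q^{1+m/2+m/12-11m/12}\le q^{-m/6}.
\]
Finally, $\sum_{m\ge6}C_d^mq^{-m/6}\to0$ as $q\to\infty$. \qed

\appendix
\section{Coarse-graining: proof of Lemma~\ref{lem:chain}}\label{app:chain}

Constants here depend only on $d$. Fix $A\in\mathfrak A$ with $|\eb A|=m$. Tile $\Z^d$ by cubes of side $2^j$, and let $A_j$ be the union of the cubes that are at least half covered by $A$. Thus $A_0=A$. A \emph{face} of $A_j$ is a pair of adjacent cubes of which exactly one lies in $A_j$.

We use the isoperimetric inequality in a box $B$ with sides between $2^j$ and $2^{j+1}$. It states that $\min(|B\cap A|,|B\setminus A|)$ is at most $C2^j$ times the number of edges of $\eb A$ inside $B$. Applied to single cubes, it gives $|A\triangle A_j|\le C2^jm$. Applied to pairs of cubes, it shows that each face contains at least $c2^{j(d-1)}$ edges of $\eb A$. So there are at most $n_j=Cm2^{-j(d-1)}$ faces. Let $J$ be the first index with $n_J<1$. Then $A_J=\emptyset$.

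The set $\eb A$ is connected when edges at bounded distance are declared adjacent \cite{Tim13}, and it lies within distance $Cm$ of $o$. A walk from $o$ of length $Cm$ therefore passes within distance $C2^j$ of every face. List the faces in the order in which the walk meets them. Their total displacement is at most $Cm+C2^jn_j\le C'm$. The faces determine $A_j$, so for $j<J$ the number of possible sets $A_j$ is at most
\[
(Cm/n_j+C)^{Cn_j}\le\exp\big(C'(j+1)n_j\big).
\]
The case $j=0$ is the counting claim.

Put $t_j=m2^{-j/4}/100$, so that $\sum_jt_j<m/12$. By \eqref{eq:subg} and a union bound over the pairs $(A_j,A_{j+1})$, the probability that $|\Delta_{A_j}-\Delta_{A_{j+1}}|>t_j$ for some such $A$ is at most
\[
4\exp\big(C(j+1)m2^{-j(d-1)}-cm2^{-3j/2}/\sigma^2\big).
\]
Since $d\ge3$, the second term in the exponent dominates for small $\sigma$. For $j<J$ we have $4^j\le Cm$, so $m2^{-3j/2}\ge cm^{1/4}$. Summing over $j$ and $m$ gives the bound $\sum_mC\log(2m)\,e^{-cm^{1/4}/\sigma^2}$, which tends to zero with $\sigma$. \qed

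\section{The encrypted boundary: proof of Lemma~\ref{lem:gadget}}\label{app:gadget}

Identify $\F$ additively with $\F_2^{\log_2q}$. A \emph{noise symbol} is an element of $\F$ with independent Bernoulli$(\eta)$ coordinates. We first realize linear checks in a layered model. We then protect them against revealed labels, and finally apply Assumption~\ref{ass:lpn}.

\subsection{Linear checks in a layered model}

Consider a system of $\F$-valued variables and checks. Each check has seven ports, and each port holds a variable. Each variable occupies at most eight ports. An \emph{exact} check is meant to reveal the sum of its variables. A \emph{noisy} check is meant to reveal that sum plus a noise symbol.

Checks with fewer than seven variables are padded. At each unused port we place a new variable, and we add an exact check with that variable at all seven ports. In characteristic two, this extra check reveals the new variable.

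The kernel cannot see which port an edge belongs to. We encode the port by the lengths of two pendant paths, each of which releases some keys. Below, $j$ ranges over $1,\dots,7$, and $P_j,U_j$ are polynomials over $\F$ of degree less than eight. The labels are
\[
(x,(P_j)_j)\ \text{at negative levels},\qquad (x,(\lambda_j,\mu_j)_j)\ \text{at level }0,\qquad ((y_j)_j,(U_j)_j)\ \text{at positive levels},
\]
with $x,\lambda_j,\mu_j,y_j\in\F$. In the next table, primes refer to the head of the edge, $1\le h\le7$, the element $\alpha\in\F$ is fresh and uniform, and $e$ is a fresh noise symbol.
\[
\begin{array}{c|l}
\text{levels}&\text{observation (for all $j$)}\\ \hline
-(h+1)\to-h& x+x',\quad P_j+P_j',\quad P_{8-h}\\
-1\to0&\alpha,\quad x+x',\quad P_j(\alpha)+\lambda_j'\\
0\to1&\alpha,\quad x+\lambda_j+\mu_j+y_j',\quad \mu_j+U_j'(\alpha)\\
h\to h+1&y_j+y_j',\quad U_j+U_j',\quad U_h\\
8\to9&y_j+y_j',\quad y_1+\dots+y_7+e\\
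9\to10&y_1+\dots+y_7
\end{array}
\]

Each variable is a vertex at level $-1$, and its value is the coordinate $x$. Each check is a vertex at level $1$. If variable $v$ occupies port $i$ of check $c$, add a \emph{relay} vertex at level $0$, with edges from $v$ and to $c$. Attach to the relay two directed paths of new vertices. The \emph{lower tail} starts at level $-(9-i)$ and ends at the relay. The \emph{upper tail} starts at the relay and ends at level $i+1$. For $i=7$, extend the upper tail to level $9$ if $c$ is noisy, and to level $10$ if $c$ is exact.

Call a check \emph{good} if two conditions hold. First, its vertex, relays, tails and variable vertices are all unrevealed. Second, at its vertex and at each of its variable vertices, the incident edges have distinct values of $\alpha$. A check is bad with probability at most $p_1=C(\eps+1/q)$, for an absolute constant $C$.

\begin{lemma}\label{lem:checks}
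(a) The data determine the sum of the variables of each check, up to its noise symbol if the check is noisy. They also determine the difference between each variable and the coordinate $x$ at the start of any of its lower tails.

(b) Choose increments $\xi_v$ for the variables and $e_c$ for the checks, with $e_c=0$ for exact checks. Suppose that the seven increments at each check $c$ sum to $e_c$, and that every check involving a nonzero increment is good. Then one can translate the labels so that the data are unchanged when each noise symbol is shifted by its $e_c$. The translation adds $\xi_v$ to the coordinate $x$ at $v$ and along its lower tails.
\end{lemma}
\begin{proof}
(a) Consider the relay of $v$ at port $i$ of $c$. Its lower tail reveals $P_j$ along that tail for $j\ge i$, and hence reveals $\lambda_j$ for $j\ge i$. Its upper tail reveals $\mu_j$ for $j\le i$. Both $\lambda_i$ and $\mu_i$ are thus known, and so is $x_v+y_{c,i}$.

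The two edges leaving the relay of port $7$ reveal the difference between $y_c$ and the vector $y$ at the first vertex of the upper tail. Following that tail gives $\sum_jy_{c,j}$, with noise only if $c$ is noisy. The last claim follows by adding the observations $x+x'$ along the lower tail.

(b) We describe the translation, using the names of the coordinates for their increments. Let $y_{c,j}$ be the increment of the variable at port $j$ of $c$. At the relay of $v$ at port $i$, take $x=\xi_v$ and
\[
\lambda_j=(\xi_v+y_{c,j})\one_{j<i},\qquad \mu_j=(\xi_v+y_{c,j})\one_{j>i}.
\]
On its lower tail, take $x=\xi_v$ and the constant polynomials $P_j=\lambda_j$. On its upper tail, take $y=y_c$ and the constant polynomials $U_j=\mu_j$.

At a check vertex, let $U_j$ interpolate the values $\mu_j$ of its relays at their points $\alpha$. At a variable vertex, take $x=\xi_v$ and let $P_j$ interpolate the values $\lambda_j$. Whenever some value to be interpolated is nonzero, the vertex belongs to a good check, so the points are distinct. When all values are zero, take the zero polynomial.

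Every observation in the table is unchanged. The translation is supported on vertices of good checks, so the revealed labels are unchanged too.
\end{proof}

\subsection{Secret sharing}

Let $T=\lceil\log_2N\rceil$, $\beta=1-2\eta$ and $m=\lceil N^2\beta^{-2T}\rceil$. Let $\sA$ be a uniform binary matrix with rows $1,\dots,m$ and columns $0,\dots,N$.

We first write the noisy products of $\sA$ with a secret vector as a sparse \emph{logical} system. It has copies $s_{i,j}$ for $0\le j\le m$ and partial sums $\sigma_{j,i}$ for $1\le j\le m$, where $0\le i\le N$. For $1\le j\le m$ its checks are
\[
s_{i,j-1}+s_{i,j}\ \ \text{(exact)},\qquad \sigma_{j,i-1}+\sigma_{j,i}+\sA_{ji}s_{i,j}\ \ \text{(exact)},\qquad \sigma_{j,N}\ \ \text{(noisy)},
\]
with $\sigma_{j,-1}=0$. Add one exact check $c_0$ containing $s_{0,0}$ and a special terminal variable. Every check has at most three variables, and every variable is in at most three checks.

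Fix a graph $H$ on $\{1,\dots,T\}$ of degree at most four and edge expansion at least an absolute constant $h_0>0$. A random $4$-regular graph has this property with high probability \cite{Bol88}. Replace each logical variable, except the terminal one, by $T$ \emph{shares}. For each logical check $c$ and each edge of $H$, introduce a \emph{flow} variable. Replace $c$ by $T$ checks $(c,t)$ of the same kind, exact or noisy. The check $(c,t)$ contains the $t$th shares of the variables of $c$, and the flows of $c$ on the edges of $H$ at $t$. The terminal variable appears only in $(c_0,1)$, at port $1$.

The gadget is the layered graph of this system. It has bounded degree and size polynomial in $N$. Let $z$ be the start of the lower tail of the terminal variable, which is at level $-8$. Define the secret $s\in\F^{N+1}$ by $s_0=x_z$ and, for $i\ge1$, by letting $s_i$ be the sum of the shares of $s_{i,0}$. It is uniform.

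\paragraph{Recovery.}
Summing the checks $(c,t)$ over $t$ cancels the flows. By Lemma~\ref{lem:checks}(a), the data therefore determine $\sA s+\tilde e$, where each $\tilde e_j$ is a sum of $T$ independent noise symbols. Treat each binary coordinate of $\F$ separately. For the true secret, the $m$ residual bits have bias $\beta^T$. For any other candidate they are independent and fair. Thresholding the empirical bias at $\beta^T/2$ fails with probability at most $2^{N+1}e^{-m\beta^{2T}/8}\le2^{N+1}e^{-N^2/8}$, by Hoeffding's inequality. This proves Lemma~\ref{lem:gadget}(a).

\paragraph{The secure event.}
Expansion gives a constant $\kappa>0$ such that deleting at most $\kappa T$ vertices of $H$ leaves a component with more than $3T/4$ vertices. Let $K_c$ be the largest component of $\{t:(c,t)\text{ is good}\}$. Let Secure be the event that $|K_c|>3T/4$ for every logical check $c$, and that $1\in K_{c_0}$. It depends only on the gadget, the revealed set and the values $\alpha$.

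For fixed $c$, the events that $(c,t)$ is bad are independent as $t$ ranges over an independent set of $H$. Every set of vertices of $H$ has an independent subset of at least a fifth of its size. So more than $\kappa T$ of the checks $(c,t)$ are bad with probability at most $2^Tp_1^{\kappa T/5}$. There are $O((8\beta^{-2})^T)$ logical checks. If $p_1$ is small enough, the first requirement therefore holds with probability $1-o(1)$.

Suppose it holds but $1\notin K_{c_0}$. Then either $(c_0,1)$ is bad, or $1$ lies in a connected set of some size $k\le T/2$ whose outer neighbors are all bad. There are at most $(4\mathrm e)^k$ such sets, each with at least $h_0k/4$ outer neighbors. This has probability at most $p_1+\sum_{k\ge1}(4\mathrm e)^kp_1^{h_0k/20}$. Hence $\P(\text{Secure})\ge1-p_0$ for small $\eps$ and large $q$ and $N$.

\subsection{Reduction to learning parity with noise}

Condition on the gadget, the revealed set and the values $\alpha$, and suppose that Secure holds. For each nonterminal logical variable, select one share whose index lies in $K_c$ for all its checks $c$. This is possible because there are at most three such checks. For each row $j$, select a check $(c,t)$ with $t\in K_c$, where $c$ is the noisy logical check of that row. Let $e\in\F^m$ collect the noise symbols of these selected checks.

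We claim that the law of the data given $(s,e)$ depends only on $\sA s+e$. Take increments $(\bar s,\bar e)$ with $\sA\bar s+\bar e=0$. They extend to increments of the copies and partial sums that preserve every logical check, with increment $\bar s_0$ for the terminal variable. Put each logical increment on its selected share, and put $\bar e$ on the selected noise symbols.

For each $c$, the resulting changes in the checks $(c,t)$ are supported on $K_c$ and sum to zero. They can be cancelled by flows along a spanning tree of $K_c$. Only good checks now involve nonzero increments. Lemma~\ref{lem:checks}(b) gives a translation of the labels that adds $\bar s$ to the secret and preserves the data. The labels are uniform given $s$, so the claim follows.

The data can thus be sampled efficiently from $b=\sA s+e$ alone. Draw uniform labels with secret zero, set the selected noise symbols equal to $b$, and draw the other noise symbols afresh. Call this procedure $\mathrm{Sim}(b)$.

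Write $\sA s+e=\sA_0x_z+(\sA's'+e)$, where $\sA_0$ is column zero, $\sA'$ consists of the other columns, and $s'=(s_1,\dots,s_N)$. The vector $\sA's'+e$ consists of $\log_2q$ independent noisy parity instances with the same matrix. Replace them one at a time. By Assumption~\ref{ass:lpn}, $(\sA',\sA's'+e)$ is indistinguishable from $(\sA',b')$ with $b'$ uniform in $\F^m$.

Given either pair, one can efficiently draw $\sA_0$, $x_z$, the revealed set and the values $\alpha$, build the gadget, and test Secure. On Secure, output $\mathrm{Sim}$ applied to $\sA_0x_z$ plus the second member of the pair. Otherwise, generate the data from the model with the given $x_z$. The first pair produces the real law. We define the ideal law to be the one produced by the second pair. On Secure, its data are $\mathrm{Sim}(\sA_0x_z+b')$, which are independent of $x_z$ because $b'$ is uniform. This proves Lemma~\ref{lem:gadget}(b). \qed

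\end{document}
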